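\documentclass[letterpaper,11pt,nofootinbib]{revtex4-2}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\EE}{\mathbb{E}}

\begin{document}

\title{Hastings--Haah Codes Have a Threshold up to the Percolation Limit of Dead Qubits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that Hastings--Haah Floquet codes with a schedule of fixed period have a threshold against independent circuit-level Pauli noise at every density of dead qubits below the percolation limit of the hardware, which is about $30\%$ on the honeycomb lattice.
\end{abstract}

\maketitle

\section{Introduction}

Any large array of qubits will contain some that do not work.
A topological code can be routed around such dead qubits, provided that the charge in each resulting hole is still monitored~\cite{Stace2009}.
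The usual way to do this is to infer a superstabilizer from many small measurements along the edge of the hole, once every few rounds~\cite{Auger2017}.
Whether this gives a threshold in the thermodynamic limit has been an open question~\cite{Strikis2023,Aasen2023}.

The difficulty comes from the large holes.
If a superstabilizer is the product of $w$ outcomes, each wrong with probability $p$, its inferred value is right with probability only $\frac12+\frac12(1-2p)^w$.
At any positive density of dead qubits, holes with $w\gg 1/p$ also have positive density.
Each gives a column of high degree vertices in the decoding graph, along which an error string travels almost for free, and the standard counting argument~\cite{Dennis2002} diverges.

For the surface code, Strikis, Benjamin, and Brown~\cite{Strikis2023} avoided these columns by letting the period of the schedule grow with the size of the hole.
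They proved a threshold for phenomenological noise and a sufficiently small defect density.
Later schemes discard fewer working components and have been assessed numerically~\cite{Grans2024,Debroy2024,Leroux2025,Mishmash2025,Higgott2025} and experimentally~\cite{Drouet2026}.
For the Hastings--Haah (HH) code~\cite{Hastings2021,Haah2022}, Aasen \emph{et al.}~\cite{Aasen2023} introduced recoupling and decoupling, two protocols of fixed period that remove a whole plaquette for each dead qubit.
They argued for a threshold by analogy with the surface code, and identified the columns as the obstacle to a proof.
McLauchlan, Geh\'er, and Moylett~\cite{McLauchlan2024} reduced the cost to two qubits per defect and numerically estimated a tolerable density of $13.1\%$ on the honeycomb lattice.
We know of no threshold proof for any two-dimensional scheme of fixed period at a positive density of dead qubits.

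In this paper, we give such a proof, together with a protocol that tolerates the largest possible density.
In Sec.~\ref{sec:protocols}, we introduce the virtual qubit protocol, which keeps every working qubit, needs no new couplers, and has the period of the original schedule.
In Sec.~\ref{sec:threshold}, we prove that it has a threshold, with a polynomial time decoder, whenever the working qubits are supercritical for site percolation.
This allows about $30.3\%$ dead qubits on the honeycomb lattice and $27.0\%$ on the 4.8.8 lattice.
The same theorem establishes a threshold for the recoupling and decoupling protocols of Ref.~\cite{Aasen2023}.
Finally, in Sec.~\ref{sec:limits}, we show that no protocol on the same hardware tolerates a higher density, and that no decoder of the superdetectors has a threshold if independent noise is replaced by local stochastic noise.

The main step is to use probabilistic error cancellation~\cite{Temme2017} inside the decoder.
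As in Ref.~\cite{Suzuki2022}, it is carried out entirely in software.
The decoder cancels the noise on one time slice around a hole, which yields a weak but correctly biased vote on whether an error string passes through that slice.
We embed these votes in a hierarchical decoder of the kind used in Refs.~\cite{Gacs1986,Bravyi2013}, with time scales that grow exponentially faster than length scales, as in the theory of percolation with columnar disorder~\cite{Campanino1991,Klein1994}.
We treat a memory on a torus; planar boundaries and logical gates are not covered.
The noise threshold that the proof gives is positive but far too small to be of practical use.

\section{Dead Qubits as Erased Faults}
\label{sec:protocols}

We first recall the HH code and its decoding graph~\cite{Hastings2021,Haah2022}.
Qubits sit on the vertices of a trivalent lattice whose plaquettes are properly colored $r,g,b$, on a torus of $L\times L$ unit cells.
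An edge has the color of neither plaquette that borders it.
Let $P_r=X$, $P_g=Y$, and $P_b=Z$.
Round $\tau$ measures the check $P_{c(\tau)}\otimes P_{c(\tau)}$ on every edge of color $c(\tau)$, where the sequence $c(0),c(1),\ldots$ repeats either
\begin{align}
r,g,b \qquad\text{or}\qquad r,g,b,r,b,g .
\end{align}
Our results hold for both schedules.
Rounds $j$ and $j+1$ together reveal the stabilizer of each plaquette $Q$ of the third color.
The detector $(Q,j)$ compares this value with the one revealed previously.

The \emph{elementary fault} $(v,\tau)$ is the operator $P_{c(\tau)}$ on qubit $v$ just after round $\tau$, or equivalently just before it.
We say that it lies on the edge of color $c(\tau)$ at $v$.
Any Pauli error between rounds $\tau$ and $\tau+1$ is a product of elementary faults of these two rounds.
A wrong outcome is equivalent to a Pauli error both before and after the measurement.
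Hence any fault in round $\tau$ is a product of elementary faults of rounds $\tau-1$, $\tau$, and $\tau+1$.

The fault $(v,\tau)$ flips two detectors: for each plaquette $Q$ bordering its edge, the first $(Q,j)$ with $j\ge\tau$.
Reading off the schedules, these have $j=\tau$ and $j=\tau+2$, except that the second has $j=\tau+4$ when the period is six and $\tau\equiv1\pmod 3$.
Let \emph{layer} $n$ consist of the detectors with $j\in\{3n,3n+2,3n+4\}$.
It contains one detector for each plaquette.
Faults with $\tau=3n$ or $3n+2$ join two detectors of layer $n$, while faults with $\tau=3n+4$ join layer $n$ to layer $n+2$.
The decoding graph thus consists of two stacks of layers, labeled by the parity $\sigma$ of $n$, which is also the parity of $\tau$.

For a cycle $\gamma$ of lattice edges, let $S_\gamma(c',c)$ be the product of $P_{c'}\otimes P_{c'}$ over the edges of $\gamma$ of color $c$.
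Between rounds $\tau$ and $\tau+1$, the observable $(\gamma,\sigma)$ is $S_\gamma(c(\tau+1),c(\tau))$ if $\tau\equiv\sigma\pmod 2$, and $S_\gamma(c(\tau),c(\tau+1))$ otherwise.
It commutes with the checks of both rounds.
Across a round it is either unchanged or multiplied, up to sign, by the checks on $\gamma$ just measured.
It is flipped by $(v,\tau)$ exactly when $\tau\equiv\sigma\pmod 2$ and the fault lies on an edge of $\gamma$.
Two independent noncontractible cycles give four observables, which generate the logical Pauli group.

\subsection{Virtual qubits}

The protocol leaves every check between two working qubits as it is.
If the partner of a working qubit $u$ in round $\tau$ is dead, then
\begin{align}
\label{eq:protocol}
\begin{cases}
\text{measure } P_{c(\tau)} \text{ on } u, & \tau\not\equiv 1 \pmod 3,\\
\text{apply } \exp(\pm i\pi P_{c(\tau)}/4) \text{ to } u, & \tau\equiv 1 \pmod 3 .
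\end{cases}
\end{align}
The measurement is the $1$-gon of Refs.~\cite{Gidney2022,Aasen2023}.
The rotation is a Clifford gate, and can instead be absorbed into the bases of later measurements on $u$.
Its two signs differ by a Pauli operator.
The controller keeps a classical stand-in for each dead qubit, which supplies the missing outcomes and fixes the signs as described in the following proof.
We call an elementary fault \emph{erased} if it is applied with probability $1/2$, independently of everything else.

\begin{lemma}
\label{lem:virtual}
For any set of dead qubits, the protocol~\eqref{eq:protocol} exactly simulates the HH code on the full lattice in which the faults $(v,\tau)$ with $v$ dead and $\tau\not\equiv1\pmod3$ are erased.
\end{lemma}

\begin{proof}
Erasing $(v,\tau)$ is the same channel as measuring $P_{c(\tau)}$ on $v$ and ignoring the result.
This measurement commutes with round $\tau$.
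So in rounds $\tau\not\equiv1$, a check containing $v$ amounts to measuring its two qubits separately and multiplying the outcomes.
This leaves $v$ in a known eigenstate, which the controller stores.

For $\tau\equiv1$, the colors $c',c,c''$ of rounds $\tau-1,\tau,\tau+1$ are distinct in both schedules.
The qubit $v$ starts in an eigenstate $|\alpha\rangle$ of $P_{c'}$, takes part in a check with $u$ with outcome $\mu$, and is then projected onto an eigenstate $|\beta\rangle$ of $P_{c''}$, where $\alpha,\mu,\beta=\pm1$.
Since $P_c=\pm iP_{c''}P_{c'}$, the operator applied to $u$ is
\begin{align}
\langle\beta|\tfrac12(1+\mu P_c\otimes P_c)|\alpha\rangle
=\tfrac12\langle\beta|\alpha\rangle\,(1\pm i\alpha\mu\beta P_c).
\end{align}
Up to a phase, this is $\frac12\exp(\pm i\alpha\mu\beta\,\pi P_c/4)$.
The controller therefore draws $\mu$ and $\beta$ uniformly and applies the corresponding rotation.
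A check between two dead qubits is simulated classically.
\end{proof}

All of these erased faults lie within layers.
This is the purpose of the rotation: a $1$-gon in every round would also erase the faults between layers, and no detector would survive around the dead qubit.

\subsection{Decoupling and recoupling}

For the protocols of Ref.~\cite{Aasen2023}, we exclude all qubits of every red plaquette that contains a dead qubit.
On the 4.8.8 lattice, we take the squares to be red.

Decoupling replaces each red check between a retained and an excluded qubit by a measurement of $X$ on the retained one.
If the controller simulates the excluded qubits and measures $X$ on the other end, we obtain the HH code on the full lattice with the faults on these red edges erased.
Red rounds have $\tau\equiv0\pmod3$, so these faults also lie within layers.

Recoupling joins the dangling red edges in pairs.
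We always pair them across green plaquettes, and we discard any finite piece that is cut off.
The result is an HH code without erased faults on another 3-colorable lattice, whose checks have bounded range and in which some blue plaquettes have merged.

\subsection{Holes and superdetectors}
\label{sec:holes}

In the virtual qubit protocol, only the dead qubits are excluded.
In all three protocols, we call two excluded qubits neighbors if they lie on a common plaquette of the original lattice.
A \emph{hole} is the set of plaquettes that touch one connected cluster of excluded qubits.
Following Ref.~\cite{Stace2009}, we add together detectors that are connected by erased faults, and call each sum a \emph{superdetector}, even if it has only one term.
Erased faults do not affect superdetectors.
Each superdetector lies in a single layer, and either belongs to one original plaquette or lies within one hole.

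Suppose that all holes have diameter less than $L/10$.
Then $\gamma$ can be chosen in any homology class so as to avoid all edges that touch excluded qubits.
Indeed, within a hole the duals of these edges form a graph whose cycles are contractible, and so cross $\gamma$ an even number of times.
Adding the boundaries of a suitable subset of the plaquettes of the hole therefore removes these edges from $\gamma$.
With this choice, erased faults do not affect the observables either.

Let each qubit be dead independently with probability $q$.
We use two facts about site percolation.
Below the critical density, the cluster size on a periodic graph has an exponential tail~\cite{Antunovic2008}.
For each planar lattice used here, its critical density $\lambda$ and that of its matching lattice, which joins all pairs of vertices on a common face, add up to one~\cite{Kesten1982}.
Clusters of dead qubits are clusters on the matching lattice of the hardware.
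The red plaquettes form a triangular lattice ($\lambda=1/2$) or a square lattice, and removed plaquettes cluster on its matching lattice.
Hence the size of a hole has an exponential tail whenever $q<q_c$, where $q_c$ is as follows:
\begin{align}
\label{eq:qc}
\begin{array}{l|c|c}
 & \text{honeycomb} & \text{4.8.8}\\ \hline
\text{virtual qubits} & 1-\lambda_{\rm honeycomb}\approx0.303 & 1-\lambda_{4.8.8}\approx0.270\\
\text{decoupling, recoupling} & 1-2^{-1/6}\approx0.109 & 1-\lambda_{\rm square}^{1/4}\approx0.123
\end{array}
\end{align}
The decimals use published estimates of $\lambda$~\cite{Suding1999} and play no role in the proofs.

\section{Threshold}
\label{sec:threshold}

A \emph{location} is a measurement, rotation, or idle step on working qubits.
A fault at a location is a Pauli error on its qubits, possibly with a wrong outcome.
We assume that locations are independent and that each is faulty with probability at most $p$.
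The distributions of the faults are otherwise arbitrary, and are known to the decoder, as are the dead qubits.
A memory experiment has $T$ noisy rounds, preceded and followed by fault-free rounds.
It fails if the decoder is wrong about the flip of any of the four observables.

\begin{theorem}
\label{thm:main}
Take any protocol and lattice in Eq.~\eqref{eq:qc}, and any $q<q_c$.
There are $p_0,\kappa>0$ and a randomized decoder, which reads only the superdetectors and runs in expected time polynomial in $L$ and $T$, such that the following holds for all large $L$.
With probability at least $1-e^{-\kappa\log^2L}$ over the dead qubits, for every $T$ and every noise model with $p\le p_0$,
\begin{align}
\Pr(\text{failure})\le T\exp\!\left(-L/(\log L)^{801}\right).
\end{align}
\end{theorem}

The proof occupies the rest of this section.
We have not tried to optimize any exponent.

\subsection{Reduction to a cubic lattice}

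We decode the two stacks separately, so fix one of them.
Call a unit cell of the torus a \emph{site}, and measure distances between sites in the maximum norm.
Number the layers that faults can affect by $t=0,\ldots,T$; this redefinition of $T$ increases it by at most a constant.
The pairs $(x,t)$ are the vertices of a cubic lattice, and we say that $(x,t)$ lies over $x$.
A \emph{chain} is a set of edges of this lattice.
Chains are added mod $2$, and $\partial$ denotes the boundary.

Assign each superdetector to a vertex in its layer, over one of its plaquettes.
Represent each elementary fault by a path between the vertices of its two superdetectors that stays within a bounded distance of the fault and of the holes involved.
The fault at a location $f$ then becomes a random chain $\xi_f$.
It involves elementary faults of this stack in at most two rounds, $\tau$ and $\tau+2$, so it meets at most two consecutive layers.
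Let $r(x)$ be a large constant plus the largest diameter of a hole that comes within that constant distance of $x$.
By Sec.~\ref{sec:holes}, there are constants $K$ and $B$ with the following properties.
\begin{itemize}
\item[(M1)] The chains $\xi_f$ are independent, and $p_f=\Pr(\xi_f\ne0)\le p$.
Each $f$ has a position $(x_f,t_f)$, at most $K$ locations share a position, and $\xi_f$ is supported at times $t_f$ and $t_f+1$.
\item[(M2)] If $\xi_f$ can have a vertex over $x$, then $|x_f-x|\le r(x)$.
For $B\le n<L/4$, the event $r(x)>n$ has probability at most $e^{-n/B}$ and depends only on which qubits within distance $2n$ of $x$ are dead.
\end{itemize}

The superdetectors give $\partial R_0$, where $R_0=\sum_f\xi_f$.
It suffices to find a chain $C$ such that $C+R_0$ is a null-homologous cycle.
To see this, take any set $E'$ of elementary faults with the observed superdetector values, and let $C'$ be its chain.
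The actual faults, $E'$, and suitable erased faults add up to a cycle of the decoding graph.
When the holes are small, this cycle is homologous to $R_0+C'$, and hence to $C+C'$.
Its intersection with $\gamma$ is therefore known, and this tells us whether the actual faults and $E'$ act differently on the observable.
From here on we use only (M1) and (M2).

\subsection{Good sites}

Let $\ell_0$ be a large integer depending on $K$ and $B$, and let $\ell_{k+1}=\ell_k^{20}$.
We use only scales much smaller than $L$.
A site is \emph{$0$-good} if $r\le\ell_0$ everywhere within distance $3\ell_0$ of it.
It is \emph{$(k+1)$-good} if, within distance $3\ell_{k+1}$ of it, $r\le\ell_k$ everywhere and at most $\ell_k^3$ sites are $k$-bad.
Here bad means not good.

\begin{lemma}
\label{lem:good}
There is $\kappa'>0$ such that a given site is $(k+1)$-bad with probability at most $e^{-\kappa'\ell_k}$.
\end{lemma}

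\begin{proof}
By induction, whether a site is $k$-good depends only on the qubits within distance $5\ell_k$.
Let $\pi_k$ be the largest probability that a site is $k$-bad.
By (M2), $\pi_0\le\ell_0^{-60}$.
Assume that $\pi_k\le\ell^{-60}$, where $\ell=\ell_k$.
Any set of more than $\ell^3$ sites contains at least $\ell/441$ sites that are pairwise more than $10\ell$ apart, and such sites are bad independently.
Thus
\begin{align}
\pi_{k+1}\le 49\ell^{40}e^{-\ell/B}+\left(49\ell^{40}\pi_k\right)^{\ell/441}\le e^{-\kappa'\ell}\le\ell_{k+1}^{-60},
\end{align}
which closes the induction.
\end{proof}

\subsection{Levels of the decoder}

Level $k$ has a time scale $T_k$, with $T_0=1$, and a metric
\begin{align}
d_k\big((x,t),(x',t')\big)=\max\big(|x-x'|/\ell_k,\ |t-t'|/T_k\big).
\end{align}
The decoder uses independent random variables, which we call \emph{coins}, one for each level and location.
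We place each coin at the position of its location.
We will need to restart the decoder at intermediate times, so for each start time $a$ let $R_0^a=\sum_{t_f\ge a}\xi_f$.

\begin{proposition}
\label{prop:levels}
There is $p_0>0$ such that for $p\le p_0$ and all $k$ and $a$, there are a correction $C_k^a$ and a residual $R_k^a$, both chains supported at times in $[a,T]$, with the following properties.
\begin{itemize}
\item[(H1)] $R_k^a+R_0^a+C_k^a$ is a null-homologous cycle.
\item[(H2)] Whether an edge is in $C_k^a$ is a function of $\partial R_0^a$ and the coins of levels below $k$, within $d_k$-distance $1$ of the edge.
The same holds for $R_k^a$, with $R_0^a$ in place of $\partial R_0^a$.
These functions are defined for arbitrary inputs, and for edges later than $a+T_k$ they do not depend on $a$.
\item[(H3)] If $x$ is $k$-good, then for every $t$ the probability that $R_k^a$ meets the unit $d_k$-ball about $(x,t)$ is at most $\ell_k^{-60}$.
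\end{itemize}
\end{proposition}

The decoder does not know $R_k^a$, but by (H1) it knows $\partial R_k^a$.
For $k=0$ we take $C_0^a=0$.
Only $O(K\ell_0^2)$ locations can affect the ball in (H3), so (H3) holds once $p_0$ is small enough.
We also require $p_0\le1/(200K)$.

The next three subsections construct level $k+1$ from level $k$.
In them we write
\begin{align}
\ell=\ell_k,\qquad m=\ell^7,\qquad \rho=\ell^{15},\qquad R=R_k^a .
\end{align}
Unless stated otherwise, distances are measured in $d_k$, and good and bad refer to level $k$.
Implied constants are absolute, and $\ell_0$ is large enough to absorb them.
In particular, $\rho\gg m^2$.

\subsection{Clearing errors over good sites}

Link two points of $\partial R$ if both lie over good sites and their distance is at most $25m$.
Represent each link by a shortest lattice path, which stays within $25m$ of both ends.
For each connected class of points that has even size and diameter at most $60m^2$, choose by a fixed rule a sum of its links whose boundary is that class.
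Let $W$ be the sum of these choices.
Obtain $R'$ from $R+W$ by deleting every connected component that is a cycle of diameter at most $60m^2$ lying over good sites.
The decoder knows $W$ and $\partial R'$.
On each edge, $W$ and $R'$ depend only on $\partial R$ and $R$, respectively, within distance $O(m^2)$.
By (H2), they depend only on the original input and coins within distance $\rho$.

Call a ball of radius $\rho$ \emph{sparse} if the vertices of $R$ in it that lie over good sites can be covered by $m$ balls of radius $12$.

\begin{lemma}
\label{lem:clear}
A given ball of radius $\rho$ is sparse with probability at least $1-e^{-m}$.
If the ball about $z$ is sparse and lies over good sites, then $z$ is not a vertex of $R'$.
\end{lemma}

\begin{proof}
Cover the part of the ball over good sites by $N=O(\rho^3)=O(\ell^{45})$ unit balls centered over good sites.
If the ball is not sparse, this part contains $m$ vertices of $R$ that are pairwise more than $12$ apart.
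Then $R$ meets $m$ of the unit balls, with centers pairwise more than $10$ apart.
We have $r\le\ell$ within distance $3$ of a good site.
So by (H2) and (M2), whether $R$ meets one of the unit balls depends only on locations and coins within distance $5$ of its center.
The $m$ events are therefore independent, and (H3) bounds the total probability by $(N\ell^{-60})^m\le e^{-m}$.

For the second claim, enlarge the $m$ covering balls to radius $26m$ and let $U$ be their union.
Within distance $\rho/2$ of $z$, the set $U$ contains $R$ and all link paths.
If $z$ is a vertex of $R+W$, it therefore lies in a connected component $V$ of $U$, whose diameter is at most $53m^2$.
Every component of $R$ that meets $V$ is contained in $V$, and the same is true of every class together with its link paths.
A component of $R$ in $V$ is covered by the $m$ balls of radius $12$, so it has diameter at most $25m$.
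Its boundary points, which are even in number, thus belong to a single class.
It follows that every class in $V$ is even and is corrected by $W$.
The component of $z$ in $R+W$ is then a cycle inside $V$, and it is deleted.
\end{proof}

\subsection{Voting on the flux through an island}

Link bad sites whose distance is at most $10\rho$, and call the connected classes \emph{islands}.
An island $I$ is \emph{small} if it has at most $\ell^3$ sites and $r\le\ell$ within distance $3\rho$ of it.
This level acts only on small islands.
The \emph{tube} of $I$ is the set of vertices at spatial distance at most $2\rho$ from $I$.
Tubes are disjoint, and the tube of a small island is $O(\ell^{19})$ sites wide.

Let the \emph{flux} $\phi(t)$ be the parity of the number of edges of $R'$ in the tube that go from time $t$ to $t+1$.
Let $\chi(u,t)$ be the parity of the number of points of $\partial R'$ in the tube at times in $(u,t]$.
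If no edge of $R'$ crosses the side of the tube at those times, then
\begin{align}
\label{eq:conservation}
\phi(t)=\phi(u)+\chi(u,t)\pmod 2 .
\end{align}
The decoder knows $\chi$, so it can follow changes of the flux.
To keep mistakes from persisting, it also needs local information about the flux itself.

The coins provide this.
Write the law of $\xi_f$ as $(1-p_f)(\delta_0+\theta\nu)$, where $\delta_0$ is the point mass at the empty chain, $\nu$ is a probability distribution, and $\theta=p_f/(1-p_f)$.
The coin at $f$ consists of an integer $J_f\ge0$ with $\Pr(J_f=j)=(1-\theta)\theta^j$, and a sum $A_f$ of $J_f$ independent samples from $\nu$.
Weighted by $(-1)^{J_f}$, the law of $\xi_f+A_f$ is the convolution
\begin{align}
\label{eq:pec}
(1-p_f)(\delta_0+\theta\nu)*(1-\theta)\sum_{j\ge0}(-\theta)^j\nu^{*j}=(1-2p_f)\,\delta_0 .
\end{align}
This is the error cancellation identity of Ref.~\cite{Temme2017} in our setting.

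A \emph{slot} is an interval $[t,t+10\rho T_k)$ within $[a,T]$, with $t$ a multiple of $10\rho T_k$.
Let $t^*=t+4\rho T_k$, and let $F$ be the set of locations with $t_f=t$ that are within distance $3$ of $I$.
Then $|F|\le49K\ell^5$.
Using the coins of level $k$, the decoder computes a vote for the slot in three steps.
\begin{enumerate}
\item Form $\partial R_0^a+\sum_{f\in F}\partial A_f$, and let $s$ be its restriction to times at least $t+1$.
\item Run level $k$ with start time $t+1$ on the input $s$, reusing the existing coins of lower levels. Let $\widetilde C$ be the correction.
\item Let $G$ be the number of points of $s+\partial\widetilde C$ over $I$ at times in $[t+1,t^*]$. The vote is $v_t=G+\sum_{f\in F}J_f \bmod 2$.
\end{enumerate}
By (H2), only the part of $s$ within distance $2$ of $I$, up to time $t^*+2T_k$, is needed.

\begin{lemma}
\label{lem:vote}
For a small island, the bits $y_t=v_t+\phi(t^*) \bmod 2$ of different slots are independent, and $\EE(-1)^{y_t}\ge\frac12e^{-\ell^5}$.
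\end{lemma}

\begin{proof}
The flux $\phi(t^*)$ depends only on locations and coins whose times are within $2\rho T_k$ of $t^*$.
The vote depends only on those with times in $[t,t^*+2T_k]$.
Both ranges lie inside the slot, which gives independence.

The variables $\xi_f$ and $A_f$ with $f\in F$ do not affect $\phi(t^*)$, and they enter $G$ only through the sums $\xi_f+A_f$.
Applying Eq.~\eqref{eq:pec} to each $f\in F$, we get
\begin{align}
\label{eq:bias}
\EE(-1)^{y_t}=\prod_{f\in F}(1-2p_f)\cdot\EE(-1)^{G_0+\phi(t^*)},
\end{align}
where $G_0$ is the value of $G$ with all these sums set to zero.
The product is at least $e^{-4p|F|}\ge e^{-\ell^5}$.

Since $r\le\ell$ near $I$, the set $F$ contains every location with $t_f=t$ whose chain can come within distance $2$ of $I$.
Earlier locations do not reach time $t+1$.
So when the sums are zero, the part of $s$ that is read equals $\partial R_0^{t+1}$.
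By (H1), $G_0$ is then the number of points of $\partial R_k^{t+1}$ in $I\times[t+1,t^*]$.

Let $\mathcal A$ be the event that, up to time $t+6\rho T_k$, the chain $R_k^{t+1}$ has no vertex over a good site within distance $4\rho$ of $I$.
This region is covered by $O(\ell^3\rho^3)=O(\ell^{48})$ unit balls centered over good sites, so $\Pr(\mathcal A)\ge3/4$ by (H3).
All bad sites within $4\rho$ of $I$ belong to $I$.
Thus, on $\mathcal A$, the only edges of $R_k^{t+1}$ that leave $I\times[t+1,t^*]$ go from time $t^*$ to $t^*+1$, and their number has the parity of $G_0$.

By (H2), $R$ agrees with $R_k^{t+1}$ at all times within $2\rho T_k$ of $t^*$.
On $\mathcal A$, it therefore lies over $I$ throughout the $\rho$-neighborhood of the slice of the tube at $t^*$.
Nothing is added to or deleted from this slice in passing from $R$ to $R'$.
Hence $\phi(t^*)=G_0 \bmod 2$ on $\mathcal A$, and the last factor in Eq.~\eqref{eq:bias} is at least $3/4-1/4=1/2$.
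\end{proof}

In Eq.~\eqref{eq:bias}, failures of level $k$ reduce the bias by a constant factor.
This matters because their probability may be far larger than the bias, so an additive bound on their effect would be useless.

\subsection{Clearing the islands}

Let $n=\lceil e^{\ell^6}\rceil$, $\Theta=10\rho nT_k$, and $T_{k+1}=10\Theta$.
By induction, $T_{k+1}\le e^{2\ell^6}$.
An \emph{epoch} is an interval $[u,u+\Theta]$ within $[a,T]$, with $u$ a multiple of $\Theta$.
It contains $n$ slots.
For each small island and each epoch, let $\hat\phi(u)$ be the majority of the bits $v_t+\chi(u,t^*)$ over these slots, with ties set to zero.
For any other time $t$, let $\hat\phi(t)=\hat\phi(u)+\chi(u,t)$, where $u$ is the latest start of an epoch before $t$.
If there is none, use $u=a-1$ and $\hat\phi(a-1)=\phi(a-1)=0$.
In every case $t-u\le2\Theta$.

Call an epoch \emph{correct} for the island if more than half of its $y_t$ are zero.
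By Lemma~\ref{lem:vote} and Hoeffding's inequality, it is incorrect with probability at most
\begin{align}
\label{eq:hoeffding}
\exp\big(-ne^{-2\ell^5}/8\big)\le e^{-m}.
\end{align}
When Eq.~\eqref{eq:conservation} applies, $v_t+\chi(u,t^*)=y_t+\phi(u)$.
So $\hat\phi(t)=\phi(t)$ if the epoch used for $t$, if any, is correct and $R'$ does not cross the side of the tube within time $2\Theta$ of $t$.

We now collapse the tube onto a vertical line.
Fix a site $x_I\in I$, and let $e_t$ be the edge from $(x_I,t)$ to $(x_I,t+1)$.
For a vertex $(x,t)$ of the tube, let $H(x,t)$ be a fixed shortest path to $(x_I,t)$, and extend $H$ linearly to sets of vertices.
Let $S_I$ be the part of $\partial R'$ in the tube, and let $R'_I$ be the set of edges of $R'$ with both ends in the tube.
Define
\begin{align}
C_I=H(S_I)+\sum_{a\le t<T}\hat\phi(t)\,e_t,\qquad
\Gamma_I=R'_I+H(\partial R'_I)+\sum_{a\le t<T}\phi(t)\,e_t .
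\end{align}
The number of points of $\partial R'_I$ at time $t$ has parity $\phi(t-1)+\phi(t)$, so $\Gamma_I$ is a cycle.
It is null-homologous because it is only $O(\ell^{19})$ sites wide.
Summing over small islands, we set
\begin{align}
C^a_{k+1}&=C^a_k+W+\sum_I C_I,\\
R^a_{k+1}&=R'+\sum_I(C_I+\Gamma_I)
=R'+\sum_I\Big[R'_I+H(S_I+\partial R'_I)+\sum_t\big(\hat\phi(t)+\phi(t)\big)e_t\Big].
\label{eq:residual}
\end{align}

\begin{proof}[Proof of Proposition~\ref{prop:levels}]
Property (H1) holds at level $k+1$ because the deleted components and the $\Gamma_I$ are null-homologous cycles.
The construction has a range of $O(\ell^{19})<\ell_{k+1}$ sites in space and at most $4\Theta<T_{k+1}$ in time.
For edges later than $a+T_{k+1}$, neither the epochs used nor the level $k$ functions used depend on $a$.
This gives (H2).

For (H3), let $x$ be $(k+1)$-good, and let $\Omega$ be the $d_{k+1}$-ball of radius $2$ about $(x,t)$.
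Consider the islands that come within $\frac32\ell_{k+1}$ sites of $x$.
If one had more than $\ell^3$ sites, then $\ell^3+1$ linked bad sites would lie within $\frac32\ell_{k+1}+O(\ell^{19})$ sites of $x$, which is impossible since $x$ is $(k+1)$-good.
So these islands are small, and their tubes lie within the spatial extent of $\Omega$.
No other island contributes to Eq.~\eqref{eq:residual} in the unit $d_{k+1}$-ball.

Suppose that every ball of radius $\rho$ centered in $\Omega$ is sparse, and that every epoch in the time range of $\Omega$ is correct for these islands.
By Lemma~\ref{lem:clear}, every vertex of $R'$ in $\Omega$ is within spatial distance $\rho$ of a bad site.
Thus $R'$ does not cross the sides of their tubes during this time range.
On the edges that meet the unit $d_{k+1}$-ball, $R'$ then equals $\sum_IR'_I$, and at the relevant times $S_I=\partial R'_I$ and $\hat\phi=\phi$.
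By Eq.~\eqref{eq:residual}, $R^a_{k+1}$ does not meet that ball.

There are at most $e^{3\ell^6}$ vertices in $\Omega$, and no more pairs of an island and an epoch.
By Lemma~\ref{lem:clear} and Eq.~\eqref{eq:hoeffding}, our supposition fails with probability at most $2e^{3\ell^6-\ell^7}\le\ell_{k+1}^{-60}$.
\end{proof}

\subsection{Matching at the top level}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $k\ge1$ be the least level with $\ell_{k-1}\ge\log^2L$.
For large $L$, we have $\ell_k\le(\log L)^{800}$.
By Lemma~\ref{lem:good}, all sites are $k$-good with probability at least $1-L^2e^{-\kappa'\log^2L}$.
Fix such a device.
Its holes have diameter at most $\ell_{k-1}<L/10$.

The rest is the argument of Ref.~\cite{Dennis2002} on a coarse lattice.
Divide the torus into $M\times M$ rectangles of nearly equal size, where $M=\lceil L/\ell_k\rceil$, and divide time into intervals of length $T_k$.
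The resulting cells are the vertices of a coarse cubic lattice.
Let $\bar R$ contain a coarse edge if $R_k^0$ has an odd number of edges between its two cells.
The decoder knows $\partial\bar R$, and finds by matching a smallest coarse chain $\bar C$ with this boundary.
It picks one fine edge for each edge of $\bar C$, completes these within cells to a chain with boundary $\partial R_k^0$, and adds the result to $C_k^0$.
By (H1), it succeeds if $\bar R+\bar C$ is null-homologous.

Each cell lies in a unit $d_k$-ball, and distant cells are independent as in Lemma~\ref{lem:clear}.
By (H3), any $j$ given coarse edges therefore all lie in $\bar R$ with probability at most $\ell_k^{-\epsilon j}$, for an absolute constant $\epsilon>0$.
On failure, $\bar R+\bar C$ contains a noncontractible simple cycle, of some length $j\ge M$.
At least half of its edges lie in $\bar R$, by the minimality of $\bar C$.
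The probability of this is at most
\begin{align}
L^2(T+1)\sum_{j\ge M}6^j\,2^j\,\ell_k^{-\epsilon j/2}\le 2L^2(T+1)\,e^{-M}.
\end{align}
Adding the contributions of the two stacks gives the stated bound for large $L$.

To evaluate one level on a region, the decoder evaluates the previous level once on that region and once on the neighborhood read by each vote, and performs polynomially many other operations.
The neighborhoods of different votes are disjoint.
So the work per vertex at most doubles from one level to the next, up to an additive polynomial.
Since $k=O(\log\log\log L)$, the total is polynomial.
\end{proof}

Exact knowledge of the noise is not required.
Suppose the coins are built from distributions that satisfy (M1) and (M2) and are within total variation distance $\eta$ of the true ones.
Then $\delta_0$ on the right of Eq.~\eqref{eq:pec} acquires an error of $\ell^1$-norm at most $4\eta$, and the last factor of Eq.~\eqref{eq:bias} changes by at most $(1+4\eta)^{|F|}-1$.
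This is less than $1/4$ if $\eta\le1/(20|F|)$, which changes only the constant in Eq.~\eqref{eq:hoeffding}.
Calibration to an accuracy of $1/\mathrm{polylog}(L)$ is thus sufficient.

\section{Limits of the Threshold}
\label{sec:limits}

We first show that the densities in the first row of Eq.~\eqref{eq:qc} cannot be improved.
Below them, Theorem~\ref{thm:main} gives a memory time that is almost exponential in $L$.
Above them, the memory time is at most polynomial.

\begin{proposition}
Let $q>1-\lambda$, where $\lambda$ is the site percolation threshold of the hardware lattice.
Let each working qubit be replaced by the maximally mixed state with probability $p>0$ in each round, independently.
There is a constant $b$ such that, with probability $1-o(1)$ over the dead qubits, every protocol that uses the couplers of the lattice and classical communication is within $o(1)$ of an entanglement breaking channel after $L^b$ rounds.
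\end{proposition}

\begin{proof}
The working qubits are subcritical, so with probability $1-o(1)$ all their clusters have $O(\log L)$ qubits.
In each round, a given cluster is replaced in its entirety with probability at least $L^{-b'}$, for some constant $b'$.
After $L^{b'+1}$ rounds, this has happened to every cluster with probability $1-o(1)$.
Condition on the pattern of replacements and on the classical record.
A cluster that has been replaced is in a product state with everything else, including any reference system.
It remains so, since no coupler connects it to another cluster.
\end{proof}

We next show that the assumption of independence cannot simply be dropped.
Noise is \emph{local stochastic} with strength $p$ if any $j$ given locations are all faulty with probability at most $p^j$.
This is the only property of the noise that the usual counting arguments use.

\begin{proposition}
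Consider the virtual qubit protocol on the honeycomb lattice, with $0<q<q_c$.
For every $p>0$ there is a number of rounds, independent of $L$, for which the following holds with probability $1-o(1)$ over the dead qubits.
Some local stochastic noise of strength $p$ makes every decoder that reads only the superdetectors fail with probability at least $1/2$.
\end{proposition}

\begin{proof}
Fix a stack.
Each of its layers is connected, and each hole has exactly one superdetector in each layer.
The faults between layers lie on edges of one color.
Call a hole \emph{wide} if at least $w$ edges of this color join one of its dead qubits to a working qubit.
Consecutive superdetectors of a wide hole are joined by at least $w$ different faults on working qubits.

A long zigzag line of dead qubits with working surroundings makes a wide hole, and it occurs with positive probability.
Divide the torus into blocks of side about $D$.
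For $D$ large, the blocks contain such a pattern independently, each with probability close to one.
By the standard contour estimate, with probability $1-o(1)$ there is a simple noncontractible circuit of such blocks.
Let $h_1,h_2,\ldots$ be their wide holes, in cyclic order.

Choose layers $t_i$ independently and uniformly among $T'$ consecutive layers of the stack.
Join $h_i$ to $h_{i+1}$ in layer $t_i$, by a fixed path of $O(D)$ faults that stays near their two blocks.
Join layers $t_{i-1}$ and $t_i$ at $h_i$, choosing one of $w$ faults uniformly and independently for each step.
Add all these faults, and omit those within a layer whose edge touches a dead qubit, which affect neither superdetectors nor observables.
The result flips no superdetector, and it flips an observable.

Each location is available to $O(1)$ of these pieces.
Its use by a horizontal path fixes the corresponding $t_i$.
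Given all the $t_i$, its use by a vertical step has probability at most $1/w$.
So $j$ given locations are all faulty with probability at most $[O(1)\max(w^{-1},T'^{-1/O(D)})]^j$.
This is at most $p^j$ if we choose $w$, then $D$, and then $T'$ large enough.
Now let the noise apply these faults with probability $1/2$, and no faults otherwise.
The superdetectors are the same in the two cases, while the observables differ.
\end{proof}

The columns in the decoding graph are therefore a real obstruction for any argument that uses only upper bounds on the probabilities of faults.
Theorem~\ref{thm:main} overcomes them by means of the exponentially small bias that independent noise leaves in each superstabilizer.

\end{document}
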